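\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} \emph{#2}\par\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Pol}{\mathcal A_0}
\newcommand{\PP}{\mathscr P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uniqueness of the quantization of microcausal functionals]{Uniqueness of the deformation quantization of functionals with wave front set conditions}
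\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D55; Secondary 46F05, 46A45, 81T20}
\keywords{Wave front set, Microcausal functionals, Star products, Hadamard condition, Infinite dimensional Poisson algebras}

\begin{abstract}
We classify the deformation quantizations of the Poisson algebra of on-shell polynomial microcausal functionals of a scalar field on any globally hyperbolic spacetime. The cochains are only assumed separately continuous. There are exactly two equivalence classes, that of the Hadamard star product and that of its reflection, and positivity selects the first. This remains true on the completion and with formal coupling constants. The proof uses Darboux coordinates in which the wave front set condition becomes a growth condition on coefficients. In these coordinates we show that the first order deformations form a line, spanned by the Schwinger term. For compact Cauchy surfaces we also classify the bounded bidifferential star products on smooth functionals controlled by multilinear maps on H\"ormander spaces. This covers semilinear equations such as the defocusing $\varphi^4$ model in four dimensions, with no expansion in the coupling.
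\end{abstract}

\maketitle

\section*{Introduction}

Wave front sets entered quantum field theory on curved spacetimes with Radzikowski's characterization of Hadamard states \cite{Radzikowski}. Brunetti and Fredenhagen \cite{BF} and Hollands and Wald \cite{HW} based renormalization on it. After Dito \cite{Dito90}, D\"utsch and Fredenhagen \cite{DF} described the underlying algebra of Wick polynomials as a deformation quantization. One takes the polynomial microcausal functionals with their Peierls bracket, chooses a Hadamard two-point function $H$, and sets
\begin{equation}\label{starH}
F\star_HG=\sum_{k\geq0}\frac{\hbar^k}{k!}\big\langle F^{(k)},H^{\otimes k}G^{(k)}\big\rangle .
\end{equation}
Perturbative algebraic quantum field theory is built inside this algebra.

The functional analysis came later, in \cite{BD,BDH,Dab1,Dab2}. In \cite{Dab2}, Dabrowski showed that hypocontinuity is the right notion for the products involved, and he proposed to control the derivatives of smooth functionals in spaces of multilinear maps on H\"ormander spaces. These papers, like the subsequent \cite{Collini,HaRe,HRV}, are concerned with the existence of the algebraic operations. Once a topology is available, the other basic question of deformation quantization makes sense: \emph{is \eqref{starH} the only way to quantize?}

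On a finite dimensional symplectic vector space all star products are equivalent, as a special case of \cite{Deligne,NT,BCG}. This fails in infinite dimension. On a Hilbert space, Dito \cite{Dito04} found inequivalent products of exponential type parametrized by bounded operators modulo Hilbert--Schmidt operators. For microcausal functionals one knows that different choices of $H$ give equivalent products \cite{HW}, and Collini \cite{Collini} proved an analogous statement for his Fedosov products. There are also arguments for the necessity of the Hadamard condition. Hollands and Ruan \cite{HR} derive it for continuous states on the algebra \eqref{starH}. Fewster and Verch \cite{FV13} derive it from finiteness of fluctuations on ultrastatic slabs. March \cite{March} ties it to the existence of an operator product of a prescribed form. In all these works the form of the product is given in advance, and we know of no earlier classification without such an assumption.

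Our main result, Theorem \ref{main}, gives this classification on every globally hyperbolic spacetime:
\begin{quote}
\emph{Every star product with separately continuous cochains on on-shell polynomial microcausal functionals is equivalent either to $\star_H$ or to its reflection $(G\star_HF)|_{\hbar\to-\hbar}$. These two are inequivalent, and only the first is positive.}
\end{quote}
The cochains need not be differential, local or field independent. The product may also depend on formal coupling constants, in which case its classical limit may be an interacting bracket. One consequence is that no continuous modification of the higher order terms of the Moyal product makes it associative on these functionals. Theorem \ref{smooth} gives the same classification for bounded bidifferential products on Dabrowski's smooth functionals, when the Cauchy surfaces are compact. It applies to globally well posed semilinear equations, whose propagators depend on the field.

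The proof starts from a structure theorem of independent interest, Theorem \ref{Darboux}. The space of solutions has Darboux coordinates $z_i,\bz_i$ whose monomials form an absolute basis of the algebra. In this basis the wave front set condition says that a coefficient is negligible unless the highest frequencies among the $z$'s and among the $\bz$'s are comparable. In particular the topological Poisson algebra only remembers whether the Cauchy surfaces are compact. Separate continuity of a multilinear map becomes a condition on the moduli of its matrix entries, which makes deformation theory computable. The first order deformations form a line, spanned by the Schwinger term known from the restricted symplectic and linear groups \cite{Shale,PS}. If $c$ is the coordinate on this line, associativity at the next order reads $c(c+\hbar)=0$.

The paper is organized as follows. Section \ref{prelim} fixes the setting and recalls the results we quote.

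Part 1 contains the analysis. Section \ref{series} introduces the sequence spaces and describes their multilinear maps. Section \ref{coordinates} builds the Darboux coordinates.

Part 2 is about star products. Section \ref{firstorder} computes first order deformations, Section \ref{classification} proves the classification, and Section \ref{nonlinear} treats smooth functionals and nonlinear equations.

\section{Preliminaries}\label{prelim}

Let $(M,g)$ be a connected, oriented and time oriented globally hyperbolic spacetime of dimension $d\geq2$ and signature $(-,+,\dots,+)$. Let $P=-\Box_g+W$ with $W$ smooth and real, and let $\Sol$ be the space of real smooth solutions of $P\varphi=0$. Fourier transforms are taken with $e^{-\ii y\cdot\eta}$. We write $V_+\subset T^*M$ for the closed cone, zero section included, of covectors dual to future directed causal vectors, and $V_-=-V_+$. Thus $e^{-\ii\mu t}$ has its frequency in $V_+$ for $\mu>0$.

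\subsection{Polynomial microcausal functionals}
Let $\Lambda_n$ be the complement of $V_+^n\cup V_-^n$ in $T^*M^n$. We call $\mathscr F$ the space of finite sums
$$F(\varphi)=\sum_n\langle f_n,\varphi^{\otimes n}\rangle,\qquad f_n\in\mathcal E'(M^n)\text{ symmetric},\quad WF(f_n)\subset\Lambda_n,$$
with the direct sum topology of the spaces $\mathcal E'_{\Lambda_n}$ of \cite{BD}. These spaces are ultrabornological \cite{BD}. By De Wilde's theorem, each is therefore the countable inductive limit of the Fr\'echet spaces obtained by fixing a compact support, a Sobolev order, and a closed cone in $\Lambda_n$ containing the wave front set.

The on-shell algebra $\PP$ is the quotient of $\mathscr F$ by the closed ideal of functionals vanishing on $\Sol$. It is an (LF)-space, and we write $\widehat\PP$ for its completion. Both are barrelled, so separately continuous bilinear maps on them are hypocontinuous.

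The Peierls bracket is $\{F,G\}=\langle F^{(1)},\Delta G^{(1)}\rangle$. The sign of the causal propagator $\Delta$ is chosen so that the field and its future normal derivative satisfy $\{\varphi(x),\partial_n\varphi(x')\}=\delta(x,x')$. A \emph{Hadamard function} is a bisolution $H$ with
$$H-H^t=\ii\Delta,\qquad \bar H=H^t,\qquad WF(H)\subset V_+\times V_-.$$
We use the following known facts.
\begin{itemize}
\item The coefficients of \eqref{starH} are separately continuous on $\mathscr F$ and define an associative product on $\PP[[\hbar]]$ \cite{DF,HW,CF}.
\item If $O\subset M$ is a causally convex open neighborhood of a Cauchy surface, the natural map $\PP(O)\to\PP(M)$ is bijective \cite[Section 2]{CF}. Hadamard functions on $O$ and on $M$ correspond to each other by propagation of singularities.
\item Two globally hyperbolic spacetimes with diffeomorphic oriented Cauchy surfaces are linked by a finite chain of such inclusions \cite{FNW}, \cite[Prop.~2.4]{FV12}.
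\end{itemize}

\begin{lemma}\label{ultrastatic}
Let $g_\Sigma$ be any complete Riemannian metric on a Cauchy surface $\Sigma$, with Laplacian $\nabla^2$, and let $L=1-\nabla^2$. Then $\PP$ is isomorphic, as a topological Poisson algebra with complex conjugation, to the algebra of $\partial_t^2+L$ on $(\R\times\Sigma,-dt^2+g_\Sigma)$. The isomorphism sends Hadamard products to Hadamard products.
\end{lemma}

\begin{proof}
A potential equal to $W$ in the future and to $1$ in the past links $W$ to $1$ by inclusions as above. The third fact then links the metrics. Each inclusion gives a continuous bijection between (LF)-spaces, which is open by Grothendieck's open mapping theorem.
\end{proof}

\subsection{Reminder on star products}\label{reminder}
Let $\kappa=(\kappa_1,\dots,\kappa_r)$, $r\geq0$, be formal coupling constants and let $\mm$ be the maximal ideal of $\CC[[\hbar,\kappa]]$. A \emph{star product} is an associative $\CC[[\hbar,\kappa]]$-bilinear product on $\PP[[\hbar,\kappa]]$, whose coefficients are separately continuous bilinear maps, such that
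$$F\star G\equiv FG \pmod{\mm},\qquad F\star G-G\star F\equiv\ii\hbar\{F,G\}\pmod{\hbar\mm}.$$
An \emph{equivalence} is a $\CC[[\hbar,\kappa]]$-linear isomorphism, equal to the identity modulo $\mm$, with continuous coefficients. The same definitions apply to $\widehat\PP$.

The \emph{reflection} $F\star^\vee G=(G\star F)|_{\hbar\to-\hbar}$ of a star product is again a star product. We say that $\star$ is \emph{Hermitian} if $\overline{F\star G}=\bar G\star\bar F$, the parameters being real. For $r=0$ we call a Hermitian star product \emph{positive} if there is a $\CC[[\hbar]]$-linear form $\rho=\sum\hbar^k\rho_k$, with $\rho_k$ continuous and $\rho_0$ the evaluation at some solution, such that every nonzero $\rho(\bar F\star F)$ has a positive leading coefficient.

We abbreviate $[F,G]=\ii\{F,G\}$. As in \cite{MR}, we split a star product into
$$F\circ G=\tfrac12(F\star G+G\star F),\qquad [F,G]_\star=\hbar^{-1}(F\star G-G\star F).$$
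The bracket $[\cdot,\cdot]_\star$ satisfies the Jacobi identity and the Leibniz rule with respect to $\circ$, and
\begin{equation}\label{associator}
(F_1\circ F_2)\circ F_3-F_1\circ(F_2\circ F_3)=\tfrac{\hbar^2}4\,[F_2,[F_1,F_3]_\star]_\star .
\end{equation}
The Poisson algebra obtained by setting $\hbar=0$ in these two operations is the \emph{classical limit}.

\part{Sequence spaces and multilinear maps for microcausal functionals}

\section{Spaces of series and their multilinear maps}\label{series}

Let $I=\mathbb B\times\N^*$, where $\mathbb B$ is $\{1\}$ or $\N^*$. The index $i=(b,j)$ has \emph{block} $b$ and \emph{frequency} $\lambda_i=j$. We consider monomials $m=\bz^\alpha z^\beta$ in commuting variables $z_i,\bz_i$. Let $\lambda_z(m)$ be the highest frequency of a variable $z_i$ in $m$, and $\lambda_{\bz}(m)$ that of a variable $\bz_i$, with value $1$ if there is none. Put
$$\lambda(m)=\max(\lambda_z(m),\lambda_{\bz}(m)),\qquad \nu(m)=\min(\lambda_z(m),\lambda_{\bz}(m)).$$
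For $R\geq1$, we say that $m$ is \emph{$R$-balanced} if $\lambda(m)\leq R\nu(m)$. The \emph{size} of $m$ is the maximum of its degree and of the blocks of its variables. In bounded size, the number of monomials with $\lambda(m)\leq l$ grows polynomially in $l$.

A \emph{series} is any formal sum $F=\sum F_mm$, and $|F|=\sum|F_m|m$. It is \emph{tempered} if its monomials have bounded size and $F_m=O(\lambda(m)^c)$ for some $c$. Consider the condition
\begin{equation}\label{decay}
\sup\{\lambda(m)^N|F_m|:\ m\text{ is not $R$-balanced}\}<\infty .
\end{equation}
Let $\Pol$ be the space of finite sums, and define three spaces of tempered series:
\begin{align*}
\A_1&=\{F:\ \exists R\ \forall N,\ \eqref{decay}\text{ holds}\},\\
\A_2&=\{F:\ \forall N\ \exists R,\ \eqref{decay}\text{ holds}\},\\
\A_3&=\{F:\ \forall N\ \exists R\ \forall m,\ |F_m|\leq R\,\lambda(m)^{-N}\nu(m)^R\}.
\end{align*}
They will describe, respectively, the wave front set condition, its completion, and the condition by multilinear maps. The letter $\A$ stands for any of the three. Each is solid, meaning that $|G|\leq|F|$ and $F\in\A$ imply $G\in\A$. Each is stable under $F_m\mapsto\lambda(m)F_m$. Each contains the tempered series of $R$-balanced monomials and the rapidly decreasing series of bounded size.

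A $k$-linear map $C$ from $\Pol$ to series, $k=1,2$, is the same as a matrix with entries $C^n_{m_1\dots m_k}=C(m_1,\dots,m_k)_n$. For use in Section \ref{nonlinear} we allow entries in a Banach space, $|\cdot|$ being the norm. For each entry we write $\lambda^*$ for the largest of $\lambda(n),\lambda(m_1),\dots,\lambda(m_k)$. A \emph{truncation} of a matrix or a series keeps only the monomials of size at most some $S$. We call $C$
\begin{itemize}
\item \emph{moderate} if each truncation is polynomially bounded in $\lambda^*$;
\item \emph{proper} if a bound on the sizes of the $m_l$ gives a bound on the size of $n$ for nonzero entries;
\item \emph{admissible} if $|C|(|F_1|,\dots,|F_k|)\in\A$ for all $F_l\in\A$;
\item \emph{locally admissible} if all its truncations are admissible.
\end{itemize}
Likewise a series $p$ is \emph{locally in} $\A$ if all truncations of $|p|$ lie in $\A$. Admissible scalar matrices define multilinear maps on $\A$ and are stable under composition.

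With $\partial_i=\partial/\partial z_i$ and $\bar\partial_i=\partial/\partial\bz_i$, put
$$\Pi_k(F,G)=\sum_{i_1,\dots,i_k}\partial_{i_1}\cdots\partial_{i_k}F\;\bar\partial_{i_1}\cdots\bar\partial_{i_k}G,\qquad [F,G]=\Pi_1(F,G)-\Pi_1(G,F).$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] A locally admissible matrix is moderate. It is admissible if and only if it is proper.
\item[(b)] Let $C$ be locally admissible. For fixed $n,R,S$, the entries $C^n_{m_1\dots m_k}$ are absolutely summable over all $R$-balanced $m_l$ of size at most $S$.
\item[(c)] A moderate matrix $(T^n_m)$ is locally admissible if, for some $a\geq1$, its nonzero entries satisfy
\begin{equation}\label{improve}
\nu(m)\leq\nu(n),\qquad\lambda(n)\leq a\max(\lambda(m),\nu(n)).
\end{equation}
\item[(d)] All the $\Pi_k$, $k\geq0$, are admissible.
\item[(e)] If $p$ is locally in $\A$, then $\ad p=[p,\cdot]$ is locally admissible. If $T$ is locally admissible, so is $(F,G)\mapsto[TF,G]$.
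\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $k=2$. If a truncation is not polynomially bounded, it has entries indexed by $(m_l,m_l',n_l)$, with $\lambda_l^*>l$, of modulus at least $(\lambda^*_l)^{3l}$. The series $\sum_l(\lambda_l^*)^{-l}m_l$ and $\sum_l(\lambda_l^*)^{-l}m_l'$ are rapidly decreasing, and their image under $|C|$ is not tempered. This proves the first claim. An admissible matrix is proper, as one sees by applying it to truncations of $\sum e^{-\lambda(m)}m$. The converse is clear.

(b) The sum of these monomials belongs to $\A$.

(c), (d) In bounded size, the entries and their number are polynomially bounded in $\lambda^*$. So it suffices to show that, for each nonzero entry, the product of the input coefficients satisfies the estimate defining $\A$ with $(\lambda^*,\nu(n))$ in place of $(\lambda(m),\nu(m))$. Summing over the inputs then gives this estimate for the output.

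For (c), suppose $\lambda^*>aR\nu(n)$. Then \eqref{improve} gives $\lambda(m)\geq\lambda^*/a$, and $m$ is not $R$-balanced. This settles $\A_1$ and $\A_2$. For $\A_3$, use $\nu(m)\leq\nu(n)$ and $\lambda^*\leq a\lambda(m)\nu(n)$.

For (d), the output $n$ is obtained from $mm'$ by deleting some $z_i$ from $m$ and the matching $\bz_i$ from $m'$. Hence $\Pi_k$ is proper and $\lambda^*=\max(\lambda(m),\lambda(m'))$. By symmetry we may assume $\nu(n)=\lambda_{\bz}(n)$. Then
$$\nu(m)\leq\nu(n),\qquad\nu(m')\leq\max(\nu(n),\lambda(m)).$$
Suppose $\lambda^*>R^2\nu(n)$. If $\lambda(m)\geq\lambda^*/R$, then $m$ is not $R$-balanced. Otherwise $\lambda(m')=\lambda^*$ and $m'$ is not $R$-balanced. This settles $\A_1$ and $\A_2$. For $\A_3$, multiply the estimates
$$|G_{m'}|\leq R\,\lambda(m')^{-N}\lambda(m)^R\nu(n)^R,\qquad|F_m|\leq R'\lambda(m)^{-N-R}\nu(n)^{R'}.$$

(e) If the bracket of $n'$ with a monomial of size at most $S$ contains a monomial of size at most $S$, then $n'$ has size at most $S+1$. Now use (d).
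\end{proof}

Thus $\A$ is a Poisson algebra, and it carries the normal and antinormal products
$$F\star_+G=\sum_k\frac{\hbar^k}{k!}\Pi_k(F,G),\qquad\star_-=\star_+^\vee .$$

We give $\A_1$ K\"othe's normal topology \cite[\S30]{Kothe}. It is defined by all seminorms $q_w(F)=\sum w_m|F_m|$, $w_m\geq0$, which are finite on $\A_1$. The next result serves as a kernel theorem.

\begin{proposition}\label{kernel}
The completion of $\A_1$ is $\A_2$. On either space, the continuous linear maps and the separately continuous bilinear maps are exactly those given by admissible matrices. A matrix admissible for $\A_1$ is admissible for $\A_2$.
\end{proposition}

\begin{proof}
The seminorm $q_w$ is finite on $\A_1$ if and only if, in each size, $w$ is polynomially bounded and is rapidly decreasing on $R$-balanced monomials for every $R$. Such a $q_w$ is finite on $\A_2$.

Conversely, let $F\notin\A_2$. We find $w$ as above with $q_w(F)=\infty$. If $F$ has unbounded size, take $w$ supported on at most one monomial of each size. If $F$ has bounded size but is not polynomially bounded, take a suitable rapidly decreasing $w$. Otherwise there are $N$ and distinct monomials $m_R$, $R\in\N^*$, not $R$-balanced, with $\lambda(m_R)^N|F_{m_R}|\geq1$; take $w=\lambda^N$ on these and $0$ elsewhere. So $\A_2$ is the space of all series with finite seminorms. It is therefore complete, and every element is the sum of its monomials.

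If $C$ is admissible, $F\mapsto q_w(|C|(|F|,|G|))$ is one of the defining seminorms. This proves separate continuity. Applied to each argument in turn, it also proves the last assertion.

Now let $C$ be bilinear and separately continuous, the linear case being easier, and fix $F,G$. For a summable family $\sigma=(\sigma_m)$, write $\sigma F=\sum\sigma_mF_mm$. The bilinear map $\Gamma(\sigma,\sigma')=C(\sigma F,\sigma'G)$ on $\ell^1\times\ell^1$ is separately continuous, hence continuous. So the family $F_mG_{m'}C(m,m')$ is bounded for each $q_w$. We apply this after multiplying the coefficients of $F$ and $G$ by a large power of $\lambda$, and sum. This gives $|C|(|F|,|G|)\in\A_2$.

For $\A_1$ we need a single $R$. Let $\A_{1,R}$ be the space of series of size at most $R$ for which all the norms $\|F\|_{R,N}=\sup w_m|F_m|$ are finite, where $w=\lambda^{-R}$ on $R$-balanced monomials and $w=\lambda^N$ on the others. The Borel sets $\Gamma^{-1}(\A_{1,R})$, $R\in\N^*$, cover $\ell^1\times\ell^1$. So one of them is comeagre in a product of open balls $O\times O'$. By the Kuratowski--Ulam theorem, its section over $\sigma$ is comeagre in $O'$ for all $\sigma$ in a comeagre subset of $O$. A set comeagre in a ball spans the whole space, so $\Gamma$ takes all its values in $\A_{1,R}$. By the uniform boundedness principle it is bounded for each $\|\cdot\|_{R,N}$, and we conclude as before.
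\end{proof}

\section{Control of wave front sets by Darboux coordinates}\label{coordinates}

We take $\mathbb B=\{1\}$ if the Cauchy surfaces of $M$ are compact, and $\mathbb B=\N^*$ otherwise.

\begin{theorem}\label{Darboux}
There are linear functionals $z_i\in\PP$, $i\in I$, with complex conjugates $\bz_i$, such that expansion in monomials is an isomorphism of topological Poisson algebras $\PP\simeq\A_1$. Consequently $\widehat\PP\simeq\A_2$. Moreover, for every Hadamard function $H$, the constant $\hbar^{-1}(\bz_i\star_Hz_i-\bz_iz_i)$ tends to $0$ as $\lambda_i\to\infty$ within a block.
\end{theorem}

The splitting of frequencies by a pseudodifferential operator is standard \cite{Junker,GW}. The difficulty is to keep compact supports and exact canonical relations together. For this we use the folding construction of Coifman and Meyer \cite{CM} (see \cite{BDK} for related decompositions on manifolds) and Whitehead's factorization into shears.

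\begin{proof}
By Lemma \ref{ultrastatic} we may assume $P=\partial_t^2+L$, for a complete metric of our choice on $\Sigma$.

\step1{A compactly supported basis on $\Sigma$.}
If $\Sigma$ is compact, let $e_i=\psi_i$ be a real orthonormal eigenbasis of $L$, and $\beta_1=1$.

Otherwise, cut $\Sigma$ along regular levels of a proper function into compact manifolds with boundary $\Sigma_1,\Sigma_2,\dots$, with interfaces $Y_b=\Sigma_b\cap\Sigma_{b+1}$. Choose disjoint collars $[-1,1]_s\times Y_b$, with $s>0$ in $\Sigma_{b+1}$, and a metric which is a product on each collar. It is complete. Let $(\psi_{b,j})_j$ be a real orthonormal eigenbasis of $L$ on $\Sigma_b$, with the Neumann condition on $Y_b$ and the Dirichlet condition on $Y_{b-1}$. Extend these functions to the collars, evenly across $Y_b$ and oddly across $Y_{b-1}$. They remain smooth eigenfunctions.

Take $\beta\geq0$ smooth, vanishing for $s\leq-1/2$, with $\beta(s)^2+\beta(-s)^2=1$. Let $\beta_b$ be $\beta(-s)$ on the collar of $Y_b$, $\beta(s)$ on that of $Y_{b-1}$, $1$ on the rest of $\Sigma_b$, and $0$ elsewhere. Put $e_{b,j}=\beta_b\psi_{b,j}$. Let $U$ be the unitary operator which is the identity off the collars and acts on the pairs $(f(s),f(-s))$, $s>0$, by the rotation
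$$\begin{pmatrix}\beta(s)&-\beta(-s)\\ \beta(-s)&\beta(s)\end{pmatrix}.$$
Then $\langle f,e_{b,j}\rangle=\langle Uf,\psi_{b,j}\rangle_{\Sigma_b}$, so $(e_i)$ is an orthonormal basis of $L^2(\Sigma)$.

In both cases let $\mu_i^2$ be the eigenvalues, in increasing order within each block. All constants below may depend on the block. Weyl's law gives $\mu_i\asymp\lambda_i^{1/(d-1)}$. The derivatives of $e_i$ are polynomially bounded in $\mu_i$, and $\langle f,e_i\rangle=\mu_i^{-2k}\langle L^k(\beta_bf),\psi_i\rangle$. Hence smooth functions correspond to families of coefficients rapidly decreasing in each block, and their expansions converge in $\mathcal E(\Sigma)$.

\step2{Canonical coordinates.}
The symbolic calculus gives properly supported pseudodifferential operators $Q,Q'$, with positive principal symbols, such that $Q^4-L$ and $QQ'-1$ are smoothing. They are unique modulo smoothing operators, so by averaging we can take them real and symmetric. From the Cauchy data $(\varphi_0,\varphi_1)$ of a solution define successively
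$$a=\varphi_0+Q'\varphi_1,\qquad q=Qa-\varphi_1,\qquad p=a-Q'q .$$
Up to an exchange of position and momentum, this is a product of three symmetric shears. So $(\varphi_0,\varphi_1)\mapsto(q,p)$ is exactly symplectic and has a properly supported inverse. Modulo smoothing operators, $q=Q\varphi_0$ and $p=Q'\varphi_1$. Set
$$z_i=\langle q+\ii p,e_i\rangle/\sqrt2,\qquad\bz_i=\langle q-\ii p,e_i\rangle/\sqrt2 .$$
Then $[z_i,\bz_j]=\delta_{ij}$ and $[z_i,z_j]=0$.

Let $u_i$ be the complex solution with $(q,p)=(e_i,-\ii e_i)/\sqrt2$. Every $\varphi\in\Sol$ equals $\sum z_i(\varphi)u_i+\bz_i(\varphi)\bar u_i$ in $\mathcal E(M)$. A compact subset of $M$ meets $\supp u_i$ for only finitely many blocks. If $\theta(t)$ is a smooth step from $0$ to $1$, Green's formula gives $z_i(\varphi)=\langle f_i,\varphi\rangle$ with
$$f_i=-\ii P(\theta\bar u_i)=-\ii(\theta''+2\theta'\partial_t)\bar u_i .$$
The $f_i$ of a given block have a common compact support.

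\step3{Frequency localization.}
We fix a block and drop the index $i$. By Step 1, a properly supported smoothing operator sends $e$ to a sequence rapidly decreasing in $\mathcal D(\Sigma)$. We neglect such sequences.

We have $(L-\mu^2)^ke=((\ad L)^k\beta_b)\psi$, and $(\ad L)^k\beta_b$ has order $k$. So this function is $O(\mu^{k+l})$ in $H^l$, for $l\in\N$. By G\aa rding's inequality, $\|(Q^2+\mu)f\|_{H^l}\geq\frac\mu2\|f\|_{H^l}$ for large $\mu$ and $f$ supported in a fixed compact set. Hence $(Q^2-\mu)^ke=O(\mu^l)$ in $H^l$, for every $k$.

With $D_t=-\ii\partial_t$, the solution $(D_t+\mu)^ku$ has Cauchy data $(Q',-\ii Q)(\mu-Q^2)^ke/\sqrt2$. Therefore, for $h=1/\mu$,
$$(hD_t+1)^ku=O(h^{k-c})\quad\text{in }L^2_{loc},$$
with $c$ independent of $k$. On solutions, $h^2L-1$ acts as $(hD_t+1)(hD_t-1)$. Thus the operator $A_h=(hD_t+1)^4+(h^2L-1)^2$ satisfies $A_h^ku=O(h^{2k-c})$. It is semiclassically elliptic, including at fiber infinity, outside
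$$\Xi=\{(t,x;\tau,\xi):\ \tau=-1,\ |\xi|=1\}\subset V_+ .$$
We apply the elliptic estimate \cite[Appendix E.2]{DZ} to all powers of $A_h$. Let $\chi$ be a cutoff in a chart $(t,x)$, and let $\Omega\subset\{\tau<0\}$ be a compact neighborhood in $\R^d$ of the fibers of $\Xi$ over $\supp\chi$. Then $\widehat{\chi u}$ is polynomially bounded in $\mu$, and
\begin{equation}\label{packet}
\widehat{\chi u}(\eta)=O((\mu+|\eta|)^{-\infty})\qquad\text{for }\eta\notin\mu\Omega .
\end{equation}
The same holds for $\bar f_i$, and for $\bar u_i$ and $f_i$ with $-\Omega$. In particular $H(\bar f_i,f_i)\to0$, since $WF(H)$ does not meet $(-\Xi)\times\Xi$. This is the last assertion of the theorem.

For a monomial $m$ of degree $n$, let $u_m$ be the tensor product of the corresponding $u_i$ and $\bar u_i$, and define $f_m$ likewise. Let $\mu_1,\dots,\mu_n$ be the values of $\mu$ for the factors, and let $\mu$ now denote the largest. We fix finitely many blocks and a product chart. For every $\delta>0$,
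\begin{equation}\label{packets}
\widehat{\chi u_m}(\eta)=O((\mu+|\eta|)^{-\infty})\qquad\text{if }\operatorname{dist}\Big(\eta,\prod_k\pm\mu_k\Omega_k\Big)\geq\delta\mu,
\end{equation}
with the sign $+$ for the $z$'s and $-$ for the $\bz$'s. Indeed, for the component $\eta_k$ farthest from $\pm\mu_k\Omega_k$, the quantity $\mu_k+|\eta_k|$ is comparable to $\mu+|\eta|$, and \eqref{packet} applies. The same estimate holds for $f_m$ with opposite signs.

\step4{From functionals to series.}
Let $F(\varphi)=\langle f,\varphi^{\otimes n}\rangle$ be in $\mathscr F$. On $\Sol$ we have $F=\sum F_mm$, where $F_m$ is $\langle f,u_m\rangle$ times a multinomial coefficient. This series is tempered, and it vanishes exactly when $F$ vanishes on $\Sol$.

By a partition of unity, assume $f$ supported in a small product chart. Since $WF(f)\subset\Lambda_n$, we can take the chart and the $\Omega_k$ so small that $\hat f$ decreases rapidly on a conic neighborhood $\Gamma=-\Gamma$ of $(\prod_k\R_{\geq0}\Omega_k)\setminus\{0\}$. If $R$ is large and $m$ is not $R$-balanced, all the factors of one of the two signs have $\mu_k\leq\delta\mu$. For $\delta$ small, the set where \eqref{packets} does not apply then lies in $\Gamma\cap\{|\eta|\asymp\mu\}$. By Plancherel's formula, $F_m=O(\mu^{-\infty})$ for these $m$. So the series is in $\A_1$.

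Each $q_w$ is a finite lower semicontinuous seminorm on the barrelled space $\mathscr F$. Hence the injection $\PP\to\A_1$ is continuous.

\step5{From series to functionals.}
Let $F\in\A_1$ be homogeneous of degree $n$, with $R$ as in the definition. The part of $\sum F_mf_m$ over monomials which are not $R$-balanced converges absolutely in $\mathcal D(M^n)$. All but finitely many of the other monomials have factors of both signs with $\mu_k\asymp\mu$. By \eqref{packets}, $\widehat{\chi f_m}$ is then negligible unless $|\eta|\asymp\mu$ and $\eta$ lies in the closed cone
$$\{\max_k\tau_k\geq\epsilon|\eta|,\ \ \min_k\tau_k\leq-\epsilon|\eta|\}\subset\Lambda_n,$$
where $\epsilon>0$ does not depend on $m$. So the sum converges absolutely in some Sobolev space and in the H\"ormander seminorms of such a cone. After symmetrization it converges absolutely in $\mathscr F$, and it represents $F$.

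Thus $\PP\to\A_1$ is onto. For a continuous seminorm $q$ on $\PP$, we have also shown that $q_w$ with $w_m=q(m)$ is finite on $\A_1$. As $q\leq q_w$, the inverse is continuous. Finally, products and brackets agree on $\Pol$, hence everywhere by separate continuity.
\end{proof}

\part{Star products on spaces of functionals with wave front set conditions}

\section{First order deformations}\label{firstorder}

A \emph{first order deformation} is a pair $(Z,B)$ of bilinear maps such that $FG+\epsilon Z(F,G)$ and $[F,G]+\epsilon B(F,G)$ define a commutative Poisson algebra modulo $\epsilon^2$. Transport by $1+\epsilon T$ gives the deformation $\delta T=(Z,B)$ with
$$Z(F,G)=T(FG)-T(F)G-FT(G),\qquad B(F,G)=T[F,G]-[TF,G]-[F,TG].$$
These formulas make sense for any linear map $T$ from $\Pol$ to series.

Put $J_i=\bz_iz_i$ and $\Tr=\sum_i\partial_i\bar\partial_i$. Since $\Tr J_i=1$, the operator $\Tr$ is not admissible, by Lemma \ref{basic}(b). However,
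$$\delta\Tr(F,G)=\big(\Pi_1(F,G)+\Pi_1(G,F),\ \Pi_2(F,G)-\Pi_2(G,F)\big)$$
is admissible. On quadratic functionals its second component is the Schwinger term. The next proposition, which is the core of the paper, says that there is essentially no other operator of this kind. Its first step is Cartan's homotopy formula for the torus generated by the $J_i$, and its fourth step is a form of the Eilenberg swindle.

\begin{proposition}\label{core}
Let $T$ be a moderate matrix with entries in a Banach space $Y$, such that $\delta T$ is locally admissible. Then there are a series $p$ with coefficients in $Y$ and an element $c\in Y$ such that $T-\ad p-c\Tr$ is locally admissible. If $T$ is proper, $p$ can be chosen so that $T-\ad p-c\Tr$ is admissible.
\end{proposition}

\begin{proof}
Write $\delta T=(Z,B)$. The \emph{weight} of $m=\bz^\alpha z^\beta$ is $\wt m=\alpha-\beta\in\mathbb Z^{(I)}$, so that $[J_i,m]=(\wt m)_i\,m$. Products and brackets add weights. Let $T^0$ be the weight preserving part of $T$. Then $\delta T^0=(Z^0,B^0)$ is the weight preserving part of $\delta T$, so it is locally admissible. All limits of series below are coefficientwise.

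\step1{Nonzero weights.}
For each weight $\omega\neq0$, choose an index $i(\omega)$ with $\omega_{i(\omega)}\neq0$ in the lowest possible block. Define $p$ by
$$p_n=-T^n_{J_i}/\omega_i\qquad\text{if }\omega=\wt n\neq0,\ i=i(\omega),$$
and $p_n=0$ in weight zero. Let $\omega=\wt n-\wt m\neq0$ and $i=i(\omega)$. The coefficient of $n$ in $B(J_i,m)$ is $\omega_i([p,m]_n-T^n_m)$. Hence $U=T-T^0-\ad p$ satisfies
$$|U^n_m|\leq|B^n_{J_i,m}|,$$
for an index $i$ occurring in $m$ or $n$. The sum of the $J_i$ over finitely many blocks belongs to $\A$. So $U$ is locally admissible.

\step2{Weight zero on generic monomials.}
Write $m=m_0J^\gamma$, where no $J_i$ divides $m_0$. The monomial $m_0$ depends only on $\wt m$, and
$$\nu(m)=\max(\nu(m_0),\lambda(J^\gamma)),\qquad\lambda(m)=\max(\lambda(m_0),\lambda(J^\gamma)).$$
Call $m$ \emph{generic} if $\nu(m)=\nu(m_0)$. For such an $m$, \eqref{improve} holds with $a=1$ for every $n$ of the same weight. Let $T^g$ be equal to $T^0$ on generic monomials and to $0$ on the others. By Lemma \ref{basic}(c),(e), both $T^g$ and
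$$D(E,G)=B^0(E,G)+[T^gE,G]+[E,T^gG]$$
are locally admissible. For generic monomials $E,G$ we have $T^0[E,G]=D(E,G)$.

Now let $m=J_km'$, where $\lambda_k$ is maximal among the $J_i$ dividing $m$. Let $l$ be an index not occurring in $m$, with $\lambda_l\geq\lambda_k$. Suppose the exponent $e$ of $\bz_k$ in $m$ is at least that of $z_k$. Then $E=\bz_lz_k$ and $G=\bz_kz_lm'$ are generic, and $[E,G]=eJ_lm'-J_km'$. Otherwise we take $E=z_l\bz_k$, $G=z_k\bz_lm'$, and let $e$ be the exponent of $z_k$. In both cases
\begin{equation}\label{move}
T^0(J_km')=e\,T^0(J_lm')\mp D(E,G),
\end{equation}
and $e=1$ if $k$ does not occur in $m'$.

\step3{The limit at high frequency.}
Fix a monomial $m'$ and let $k$ tend to infinity in a block $b$. Apply \eqref{move} with $l$ the successor of $k$. For $\lambda_k$ large, $E$ and $G$ are $2$-balanced. By Lemma \ref{basic}(b), the limit $L_b(m')=\lim_kT^0(J_km')$ exists. In the identity
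$$T^0(J_km')=m'T^0J_k+J_kT^0m'+Z^0(J_k,m'),$$
the last two terms tend to $0$. So $L_b(m')=m'L_b(1)$. For a variable $x$, in the identity
$$[x,T^0J_k]=T^0[x,J_k]-[T^0x,J_k]-B^0(x,J_k),$$
each term on the right tends to $0$. So all derivatives of $L_b(1)$ vanish, and $L_b(1)$ is a constant $c_b$. Applying \eqref{move} with $m'=1$, $k=(b,j)$, $l=(b',j)$ and $j\to\infty$, we see that $c_b=c$ does not depend on $b$.

The operator $\Tr$ is moderate, proper and weight preserving, $\delta\Tr$ is admissible, and $\Tr(J_km')\to m'$. We replace $T$ by $T-c\Tr$, which does not change $p$ or $U$. From now on all the limits $L_b(m')$ vanish.

\step4{Weight zero on the other monomials.}
Let $m$ be nongeneric, of size at most $S$. Write $m=J_{k_0}m'$ with $\lambda_{k_0}$ maximal. Let $k_1<k_2<\cdots$ be the indices after $k_0$ in its block which do not occur in $m$. Consecutive frequencies differ by at most $S+1$. Iterating \eqref{move} from $k_l$ to $k_{l+1}$ and using Step 3, we get
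$$|T^0m|\leq S\sum_{l\geq0}|D(E_{m,l},G_{m,l})| .$$
Each $E_{m,l}$ is quadratic and $(S+2)$-balanced. Let $\mathbf E\in\A$ be the sum of all such monomials in the first $S$ blocks.

For fixed $m$, the $G_{m,l}$ are distinct and have the size of $m$. Each is obtained from $m$ by raising the frequencies of one $z$ and one $\bz$ to comparable values. So $n=G_{m,l}$ satisfies \eqref{improve} with $a=S+2$. For $F\in\A$ of size at most $S$, Lemma \ref{basic}(c) then gives $\mathbf G=\sum_{m,l}|F_m|G_{m,l}\in\A$. Since
$$|T^0|(|F|)\leq|T^g|(|F|)+S\,|D|(\mathbf E,\mathbf G),$$
$T^0$ is locally admissible. This proves the first assertion.

\step5{Supports.}
Assume $T$ proper. For each block $b$, choose $S_b$ such that $T$ sends monomials of degree at most $2$ in the variables of block $b$ to series of size less than $S_b$. Let $b(n)$ be the lowest block occurring in $n$. Write $p=p'+p''$, where $p'$ gathers the monomials $n$ of size at most $S_{b(n)}$. Then $\ad p'$ is proper. By Lemma \ref{basic}(a),(e), it suffices to show that $p''$ is locally in $\A$, for we can then replace $p$ by $p'$.

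Let $p''_n\neq0$ and $b=b(n)$. If $\wt n$ were nonzero on block $b$, then $i(\wt n)$ would lie in this block, and $p_n$ would vanish by the choice of $S_b$. So $n=J_jn'$, where $j$ is the lowest index of block $b$ occurring in $n$; we label the indices of this block by their frequencies. Put $E_1=\bz_1$ and $E_k=\bz_kz_{k-1}$ for $k\geq2$.

For $k\leq j$, the monomial $n_k=E_kn'$ has size at least $S_b$, so $T^{n_k}_{E_k}=0$. Since $\wt n'\neq0$, this gives
$$-U^{n_k}_{E_k}=[p,E_k]_{n_k}=e_k\,p_{J_kn'}-p_{J_{k-1}n'},$$
where $e_k\geq1$ is the exponent of $z_k$ in $J_kn'$, and the last term is absent for $k=1$. Hence
$$|p_n|\leq\sum_{k\leq j}\mathbf H_{n_k},\qquad\mathbf H=|U|\Big(\sum_{k\geq1}E_k\Big).$$
The series $\mathbf H$ is locally in $\A$. Moreover $\nu(n_k)\leq\nu(n)$ and $\lambda(n)\leq\max(\lambda(n_k),\nu(n))$. Only finitely many blocks $b$ occur in a given size, so Lemma \ref{basic}(c) concludes the proof.
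\end{proof}

\begin{theorem}\label{H2}
Every admissible first order deformation of $\A$ is of the form $\delta T+c\,\delta\Tr$, with $T$ admissible and $c\in\CC$. The constant $c$ is unique.
\end{theorem}

\begin{proof}
After subtracting $\delta$ of the multiplication by $-Z(1,1)$, we may assume $Z(1,1)=0$. Then $1$ is the unit of the deformed product, so $Z$ and $B$ vanish on constants.

For a vector $v$ with coordinates $z_i(v),\bz_i(v)$, put $x_v=\sum_iz_i(v)\bz_i-\bz_i(v)z_i$, so that $[F,x_v]=\partial_vF$. The Jacobi identity says that $(v,w)\mapsto B(x_v,x_w)$ is a closed $2$-form. We look for a primitive, that is, a linear map $\gamma$ on the span of the variables with
\begin{equation}\label{primitive}
B(x_v,x_w)=\partial_v\gamma(x_w)-\partial_w\gamma(x_v).
\end{equation}
In the variables of the first $b$ blocks, the Poincar\'e lemma gives the solution
$$\gamma_b(x)=(\deg_b+1)^{-1}\sum_{i\text{ in blocks }\leq b}\big(z_iB(\bz_i,x)-\bz_iB(z_i,x)\big),$$
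where $\deg_b$ is the degree in these variables. Each coefficient is a finite sum, and $\gamma_b$ is moderate and proper by Lemma \ref{basic}(a). On the first $b$ blocks, $\gamma_{b+1}-\gamma_b$ is a closed $1$-form. By the Poincar\'e lemma again, it equals $\ad q$ for a tempered series $q$. Replacing $\gamma_{b+1}$ by $\gamma_{b+1}-\ad q$ inductively, we get a moderate and proper solution $\gamma$ of \eqref{primitive}.

The deformed operations make sense on sums $F+\epsilon G$ with $F\in\Pol$ and $G$ any series. By \eqref{primitive}, the elements $x+\epsilon\gamma(x)$ have the same brackets as the variables $x$. So the algebra morphism $1+\epsilon T_1$ on $\Pol$ which sends $x$ to $x+\epsilon\gamma(x)$ is a Poisson morphism, which means that $\delta T_1=(Z,B)$. Explicitly,
\begin{equation}\label{T1}
T_1(x_1\cdots x_k)=\sum_l\gamma(x_l)\prod_{i\neq l}x_i+\sum_{l\geq2}Z(x_1\cdots x_{l-1},x_l)\,x_{l+1}\cdots x_k,
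\end{equation}
so $T_1$ is moderate and proper. Proposition \ref{core} gives an admissible $T=T_1-\ad p-c\Tr$. Since $\delta\ad p=0$, the matrices of $(Z,B)$ and $\delta T+c\,\delta\Tr$ coincide.

By Lemma \ref{basic}(b), $c$ is the limit of the constant term of $Z(\bz_i,z_i)$ as $\lambda_i\to\infty$ in a block. This proves uniqueness.
\end{proof}

\section{Classification of star products}\label{classification}

\begin{theorem}\label{main}
Let $H$ be a Hadamard function. The following holds on $\PP$ and on $\widehat\PP$, for any number $r$ of formal coupling constants.
\begin{enumerate}
\item[(i)] Every star product is equivalent to exactly one of $\star_H$ and $\star_H^\vee$.
\item[(ii)] For a Hermitian star product, the equivalence can be chosen to commute with complex conjugation. For $r=0$, a Hermitian star product is equivalent to $\star_H$ if and only if it is positive.
\item[(iii)] Two equivalent star products with the same classical limit are related by an equivalence equal to the identity at $\hbar=0$.
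\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Darboux} and Proposition \ref{kernel}, we work on $\A_1$ or $\A_2$ with admissible coefficients. The index $j$ runs through the first block, and $F(0)$ is the constant term of $F$.

\step1{An invariant.}
Let $C$ be the coefficient of $\hbar$ in a star product. An equivalence changes $C(\bz_j,z_j)(0)$ by $(TJ_j)(0)$ for an admissible $T$, and this tends to $0$. So $\lim_jC(\bz_j,z_j)(0)$, when it exists, depends only on the equivalence class. It is $0$ for $\star_+$ and $-1$ for $\star_-$. By Theorem \ref{Darboux}, it is $0$ for $\star_H$, hence $-1$ for $\star_H^\vee$. To prove (i), it remains to show that every star product is equivalent to $\star_+$ or $\star_-$.

\step2{Reduction to a change of ordering.}
We argue order by order, following Gerstenhaber \cite{Gerstenhaber}. Suppose that the pair $(\circ,[\cdot,\cdot]_\star)$ agrees with that of $\star_+$ modulo $\mm^k$. This holds for $k=1$. Subtract the Jacobi identities, the Leibniz rules and the identities \eqref{associator} for the two products. This shows that each coefficient of degree $k$ in the difference of the two pairs is a first order deformation.

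An equivalence $1+T$, with $T$ homogeneous of degree $k$ in $(\hbar,\kappa)$, adds $\delta T$ to this difference. By Theorem \ref{H2}, we can thus assume that the difference is $c\,\delta\Tr$ modulo $\mm^{k+1}$, where $c$ is a homogeneous polynomial of degree $k$ in $(\hbar,\kappa)$. On $\Pol$ the pair then agrees modulo $\mm^{k+1}$ with that of the associative product
$$F\star_cG=e^{c\Tr}\big(e^{-c\Tr}F\star_+e^{-c\Tr}G\big).$$
This is the exponential product in which contracting $z_i$ on the left with $\bz_i$ on the right gives $\hbar+c$, and the opposite contraction gives $c$. Its coefficients preserve $\Pol$.

\step3{The obstruction.}
For $F,G\in\Pol$, let $\zeta(F,G)$ be the part of degree $k+1$ of $(F\star G-F\star_cG)(0)$. Both products are associative and they agree modulo $\mm^{k+1}$. Hence $\zeta(F_1F_2,F_3)=\zeta(F_1,F_2F_3)$ whenever $F_1(0)=F_3(0)=0$. With $l=j+1$, this gives
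$$\zeta(\bz_jz_l,\bz_lz_j)=\zeta(\bz_j,z_jJ_l)=\zeta(J_j,J_l).$$
On the other hand,
$$(\bz_jz_l\star_c\bz_lz_j)(0)=c(c+\hbar),\qquad(J_j\star_cJ_l)(0)=0 .$$
So $c(c+\hbar)$ and $(\bz_jz_l\star\bz_lz_j-J_j\star J_l)(0)$ have the same part of degree $k+1$. The four monomials are $2$-balanced, so the latter tends to $0$ as $j\to\infty$ by Lemma \ref{basic}(b).

For $k=1$ we obtain $c(c+\hbar)=0$. If $c=-\hbar$, then $\star_c=\star_-$, and we continue with $\star^\vee$ in place of $\star$. For $k\geq2$ we obtain $\hbar c=0$. In all cases the induction proceeds to $k+1$. The composition of the successive equivalences converges $\mm$-adically, which proves (i).

\step4{Proof of (ii) and (iii).}
Let $\star$ be Hermitian and put $\bar T(F)=\overline{T(\bar F)}$. At each stage $c$ is real, so $\delta\bar T=\delta T$, and we may replace $T$ by $(T+\bar T)/2$. Applying this to $\star$ and to $\star_H$ proves the first part of (ii).

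Evaluation at a solution is positive for $\star_+$, because $\bar F\star_+F=\sum_\alpha\hbar^{|\alpha|}|\bar\partial^\alpha F|^2/\alpha!$. For $\star_-$, let $\rho$ have continuous coefficients, with $\rho_0$ the evaluation at $\varphi$, and let $F_j=z_j-z_j(\varphi)$. Then
$$\rho(\bar F_j\star_-F_j)=\hbar\big(\rho_1(\bar F_jF_j)-1\big)+O(\hbar^2).$$
Since $\bar F_jF_j\to0$, the form $\rho$ is not positive.

For (iii), transport both products by an equivalence taking the second one to $\star_\pm$. The first one then has the classical limit of $\star_\pm$. So in Step 2 the coefficients of the monomials not containing $\hbar$ vanish, and we can take $T$ divisible by $\hbar$ at every stage. Transporting back gives (iii).
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(a)] No star product on $\PP$ or $\widehat\PP$ has $\frac\ii2\{\cdot,\cdot\}$ as its coefficient of $\hbar$.
\item[(b)] Consider two spacetimes, of any dimensions, whose Cauchy surfaces are both compact or both noncompact. Their Poisson algebras $\PP$ are topologically isomorphic, and so are their $*$-algebras $(\PP[[\hbar]],\star_H)$.
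\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the invariant of Step 1 would be $-1/2$. Part (b) follows from Theorem \ref{Darboux} and Theorem \ref{main}(ii).
\end{proof}

\section{Application to smooth functionals and nonlinear equations}\label{nonlinear}

In this section the Cauchy surfaces are compact. We write $M=\R\times\Sigma$ with $g=-\beta\,dt^2+g_t$, as in \cite{BS}. Let $v\in C^\infty(M\times\R,\R)$ and let $\Sol_v$ be the space of real smooth solutions of
$$P\varphi+v(\cdot,\varphi)=0 .$$
It carries the usual conserved symplectic form, whose Poisson bracket is the Peierls bracket with field dependent propagator.

\medskip
\noindent\textbf{Assumption (G):} There is a smooth $\theta(t)$, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$, such that for $w=v$ and for $w=\theta v$ the Cauchy problem for $P\varphi+w(\cdot,\varphi)=f$ has a global smooth solution, for all smooth sources and all smooth data at any time.
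\medskip

This holds for $v=0$. By the usual energy estimate, it also holds when $v$ is a positive multiple of $\varphi^3$ and $d\leq4$, with $\theta$ nondecreasing. Under (G), solutions depend smoothly on data and sources.

Call a set $\mathcal B$ of complex smooth functions \emph{polarized} if it is bounded in $\mathcal D'_{V_+}(M)$ or in $\mathcal D'_{V_-}(M)$. Let $\mathscr F_{mc}$ be the space of smooth functionals on $\mathcal E(M,\R)$ which depend only on the restriction of the field to some compact set, and such that $F^{(n)}$ is bounded on $K\times\mathcal B^n$ for all $n\geq0$, all compact $K\subset\mathcal E(M,\R)$ and all polarized $\mathcal B$. This is the multilinear variant of the microcausal condition from \cite[Ex.~17]{Dab2}, written in terms of bounded sets. It is satisfied by local functionals. A family in $\mathscr F_{mc}$ is \emph{bounded} if these conditions hold uniformly.

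Let $\mathscr C$ be the algebra of restrictions of $\mathscr F_{mc}$ to $\Sol_v$. Its bounded sets are the restrictions of bounded families. A multilinear map on $\mathscr C$ is \emph{differential} if its value at $\varphi$ depends only on jets of a fixed finite order of its arguments at $\varphi$. In this section, star products and equivalences have bounded differential coefficients, and the linear forms in the definition of positivity are bounded.

\begin{theorem}\label{smooth}
Assume that the Cauchy surfaces are compact and that \textup{(G)} holds. Then $\mathscr C$ is a Poisson algebra with exactly two equivalence classes of star products, exchanged by reflection. Statements \textup{(ii)} and \textup{(iii)} of Theorem \ref{main} hold, with $\star_H$ replaced by the product $\star_+$ in the coordinates of Proposition \ref{model}.
\end{theorem}

The content of the theorem is uniqueness. Existence comes from transporting the free product by a classical M\o ller map, which is a known device (see \cite{HaRe}, and \cite{Collini} for a Fedosov construction).

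Let $I=\N^*$ and let $X$ be the space $\mathsf s$ of rapidly decreasing complex sequences, seen as a real Fr\'echet space. For $F\in C^\infty(X)$, let $\tau_\varphi F$ be its Taylor series at $\varphi$, in the variables $z_j,\bz_j$. From now on $\A=\A_3$. Let $\mathcal C$ be the space of those $F$ for which the coefficientwise supremum $\sup_{\varphi\in K}|\tau_\varphi F|$ is locally in $\A$, for every compact $K\subset X$. A family is bounded if this remains true with the supremum taken also over the family.

\begin{proposition}\label{model}
There is a symplectic diffeomorphism $X\to\Sol_v$ which identifies $\mathscr C$ with $\mathcal C$, together with their bounded sets.
\end{proposition}

\begin{proof}
Call a subset of $X\otimes\CC=\mathsf s\times\mathsf s$, with coordinates $(z,\bz)$, polarized if it is bounded in $\mathsf s'\times\mathsf s$ (sign $+$) or in $\mathsf s\times\mathsf s'$ (sign $-$). Call a smooth map \emph{polarizing} if its derivative of each order $n\geq1$ sends every $K\times\mathcal B^n$ to a polarized set of the same sign as $\mathcal B$. By the chain rule, such maps compose, and pullback by them preserves boundedness of derivatives on the sets $K\times\mathcal B^n$. This is the composition principle advocated in \cite{Dab2}.

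\step1{The ultrastatic linear equation.}
By \eqref{packet}, the maps $\varphi\mapsto(\langle f_j,\varphi\rangle)_j$ and $z\mapsto\sum z_ju_j+\bz_j\bar u_j$ are polarizing, and they are inverse to each other on solutions. So we must check that $F\in\mathcal C$ if and only if its derivatives are bounded on the sets $K\times\mathcal B^n$, uniformly for families.

Let $a_m=\sup_K|(\tau_\varphi F)_m|$, for $m$ of degree $n$. The estimate defining $\A_3$ makes $\sum_ma_m|m(z,\bz)|$ finite when one of $z,\bz$ is polynomially bounded and the other is rapidly decreasing. This gives one implication.

Conversely, let $\mathcal B$ consist of $j^N$ times the $j$-th basis vector in $z$, and $\sigma_j$ times the $j$-th basis vector in $\bz$, for all $j$. Here $\sigma\leq1$ is any positive nonincreasing sequence in $\mathsf s$. Then $a_m\lambda_z(m)^N\sigma_{\lambda_{\bz}(m)}^n$ is bounded. As $\sigma$ is arbitrary, $a_m\lambda_z(m)^N$ is polynomially bounded in $\lambda_{\bz}(m)$. Together with the symmetric statement, this is the estimate defining $\A_3$.

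\step2{Evolution is polarizing.}
Consider a globally solvable equation $P\varphi+w(\varphi)=f$ on $\R\times\Sigma$, and a smooth $\chi(t)$ equal to $1$ for $t\leq a$. Let $\psi=\Psi(\varphi)$ be equal to $\varphi$ for $t\leq a$ and solve
$$P\psi+w(\psi)=\chi\cdot(P\varphi+w(\varphi)).$$
We claim that $\Psi$ is polarizing.

Let $G_q$ be the retarded Green operator of $P+q$, acting on distributions supported in $t\geq a$. By propagation of singularities, $G_0$ preserves $\mathcal D'_{V_\pm}$. It preserves bounded sets of this space, by the uniform boundedness principle on the Banach spaces they span. For $q$ in a bounded subset of $\mathcal E(M)$, write
$$G_q=\sum_{l<k}(-G_0q)^lG_0+(-G_0q)^kG_q .$$
The $G_q$ are uniformly bounded on $\mathcal D'$ by energy estimates and duality, and $G_0$ gains one local Sobolev derivative. So any given H\"ormander seminorm of the last term is bounded for $k$ large. Hence the $G_q$ are uniformly bounded on $\mathcal D'_{V_\pm}$.

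Now differentiate the equation $n$ times in directions $h_1,\dots,h_n\in\mathcal B$. The $n$-th derivative of $\psi-\varphi$ is $G_{w'(\psi)}$ applied to a sum of products of lower derivatives of $\psi$, of the $h_l$ and, for $n=1$, of $Ph_1$. The coefficients are bounded in $\mathcal E(M)$ for $\varphi\in K$. Multiplication is bounded on $\mathcal D'_{V_\pm}$ \cite{BDH}, because $V_\pm$ is convex and contains no line. The claim follows by induction on $n$.

Take $\chi=0$ for $t\geq a+1$. Follow $\Psi$ by its time reversed version, with a cutoff vanishing for $t\leq a+1$. We obtain a polarizing map into the space of solutions. It depends only on $\varphi$ in the slab $a\leq t\leq a+1$, and it extends $\varphi$ whenever $\varphi$ solves the equation there.

\step3{Conclusion.}
Consider three equations on $\R\times\Sigma$. The first is the ultrastatic linear one and the third is the given one. The second has nonlinearity $\theta v$, and its metric and potential are those of the first for $t\leq-2$ and those of the third for $t\geq-1$. All three are globally solvable.

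Step 2, applied to slabs in $t<-2$ and in $t>1$, gives mutually inverse diffeomorphisms between their solution spaces. They are symplectic, because the symplectic forms are conserved. They are restrictions of polarizing maps which depend only on a compact slab. So they identify the algebras $\mathscr C$ and their bounded sets, and Step 1 concludes.
\end{proof}

Let $C$ be a linear or bilinear map from $\Pol$ to $C^\infty(X)$. We say that it has \emph{finite order} if, in each argument, all sufficiently long iterated commutators with multiplications vanish. Put
$$C_\varphi(m_1,\dots,m_k)=\tau_\varphi\,C\big(m_1(\cdot-\varphi),\dots,m_k(\cdot-\varphi)\big).$$
For a compact $K\subset X$, the family $C_K=(C_\varphi)_{\varphi\in K}$ is a matrix with entries in the Banach space of continuous functions on $K$.

\begin{lemma}\label{jets}
Restriction to $\Pol$ identifies the bounded differential linear or bilinear maps on $\mathcal C$ with the maps $C$ of finite order for which all the $C_K$ are locally admissible. One has $\tau_\varphi C(F,G)=C_\varphi(\tau_\varphi F,\tau_\varphi G)$.
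\end{lemma}

\begin{proof}
We write the linear case. For a nonnegative $w\in\mathsf s$, the operator $\partial_w=\sum w_j(\partial_j+\bar\partial_j)$ is admissible by Lemma \ref{basic}(d), and hence so is $e^{\partial_w}$. Compact subsets of $X$ are dominated by such a $w$. So for $F\in\A$, the functions $G(\cdot-\varphi)$ with $|G|\leq|F|$ and $\varphi\in K$ form a bounded set in $\mathcal C$.

Let $C$ be bounded and differential. Then it has finite order, and $\sup_m|F_m||C_K(m)|$ is locally in $\A$. Multiplying $F_m$ by a power of $\lambda(m)$ turns this supremum into a sum, so $C_K$ is locally admissible. In the same way, the partial sums of a Taylor polynomial converge to it in the sense of Mackey. So $C$ is determined by its restriction to $\Pol$.

Conversely, a map of finite order is of the form $\sum c_m\partial^m$, with smooth $c_m$ and $m$ of bounded degree. Let $F\in\mathcal C$, and let $F_l=F\circ\pi_l$, where $\pi_l$ keeps the first $l$ coordinates. Then $CF_l$ is a finite sum, and $\tau_\varphi CF_l=C_\varphi\tau_\varphi F_l$. Each degree of the output involves only finitely many degrees of the input. The set $\bigcup_l\pi_lK$ is relatively compact, so the $|\tau_\varphi F_l|$, $\varphi\in K$, have a common majorant locally in $\A$. Moreover $\tau_\varphi F_l\to\tau_\varphi F$ coefficientwise, uniformly on $K$. By dominated convergence, $CF_l$ converges with all its derivatives, uniformly on compact sets. The limit has Taylor series $C_\varphi\tau_\varphi F$, which defines a bounded differential extension.
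\end{proof}

In particular $\mathcal C$ is a Poisson algebra, $\star_\pm$ are star products on it, and bounded differential maps are stable under composition.

Proposition \ref{core} will give a formal Hamiltonian $p$ at each point of $X$. We control it with the following lemma. For a matrix $S$, put
$$\vartheta(S)=\sum_j\big(z_jS(\bz_j)-\bz_jS(z_j)\big).$$
Note that $\vartheta(\Tr)=0$ and $\vartheta(\ad p)=\sum_n(\deg n)\,p_nn$.

\begin{lemma}\label{theta}
If $S$ is locally admissible for $\A_3$ and has finite order, then $\vartheta(S)$ is locally in $\A_3$.
\end{lemma}

\begin{proof}
For some $l\geq1$, the $l$-fold commutator of $S$ with multiplication by $\bz_j$ vanishes. Applied to $z_j$, this gives
$$\bz_j^{\,l}S(z_j)=-\sum_{k=1}^l(-1)^k\binom lk\bz_j^{\,l-k}S(\bz_j^{\,k}z_j).$$
For $k\geq1$ we have $\sum_jj^N\bz_j^{\,k}z_j\in\A_3$. So in each degree and for each $N$, there is $R$ such that the coefficient of $n$ in $S(\bz_j^{\,k}z_j)$ is at most $R\,j^{-N}\lambda(n)^{-N}\nu(n)^R$. Hence $\bz_j^{\,l}S(z_j)$ satisfies the estimate defining $\A_3$, uniformly in $j$. So does $\bz_jS(z_j)$, since repeating a variable changes neither $\lambda$ nor $\nu$. At most $\deg n$ values of $j$ contribute to the coefficient of $n$ in the sum. The terms $z_jS(\bz_j)$ are treated in the same way.
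\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We work on $\mathcal C$. By Lemma \ref{jets}, Lemma \ref{basic}(b) applies to the values at $0$ of bounded differential maps. So the proof of Theorem \ref{main} carries over once we have the analogue of Theorem \ref{H2}. Let $(Z,B)$ be a bounded differential first order deformation, normalized as before to vanish on constants.

\step1{A primitive.}
We solve \eqref{primitive} by the Poincar\'e lemma on $X$:
$$\gamma(x)(\varphi)=\int_0^1t\,B(x_\varphi,x)(t\varphi)\,dt .$$
Formula \eqref{T1} defines $T:\Pol\to C^\infty(X)$ with $\delta T=(Z,B)$. It has finite order, because its commutator with multiplication by $F$ is $Z(F,\cdot)+TF$. For every compact $K$, the matrices $Z_K$ and $B_{[0,1]K}$ are moderate, hence so is $T_K$. Moreover $\delta T_K=(Z_K,B_K)$. By Proposition \ref{core},
$$T_K=S+\ad p+c\Tr,$$
where $S$ is locally admissible and $c$ is a continuous function on $K$. The matrix $S$ has finite order, as the three other terms do.

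\step2{The function $c$ is constant.}
As $j\to\infty$, we have $T_K(J_j)\to c$ coefficientwise, and therefore $Z_K(\bz_j,z_j)\to c$. This says that the smooth functions $Z(\bz_j,z_j)$ converge to $c$, and that each of their partial derivatives converges to $0$, uniformly on compact sets. So $c$ does not depend on $K$, is continuous on $X$, and is constant on the dense subspace of finite sequences.

\step3{The series $p$ is locally in $\A$.}
The series $\vartheta(T_\varphi)$ is the Taylor series in $y$ of $\gamma(x_y)(\varphi+y)$. Since $B$ is antisymmetric,
$$\gamma(x_y)(\varphi+y)=\int_0^1B(x_\varphi,x_{ty})(t\varphi+ty)\,dt .$$
The Taylor series of the integrand is $\vartheta(B_{t\varphi}(x_\varphi,\cdot))$, evaluated at $ty$. The matrix $B_{t\varphi}(x_\varphi,\cdot)$, with entries continuous in $(t,\varphi)\in[0,1]\times K$, has finite order. It is locally admissible, since $\sup_K|x_\varphi|$ is rapidly decreasing. By Lemma \ref{theta}, $\vartheta(T_K)$ is locally in $\A$, and so is $\vartheta(S)$. Hence $\vartheta(\ad p)$ is locally in $\A$, and so is $p$.

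By Lemma \ref{basic}(e), $(T-c\Tr)_K$ is now locally admissible for every $K$. By Lemma \ref{jets}, $T-c\Tr$ extends to a bounded differential operator $T'$ on $\mathcal C$, and $(Z,B)=\delta T'+c\,\delta\Tr$. This is the required analogue of Theorem \ref{H2}.
\end{proof}

\begin{remark}
Our results concern the global on-shell algebra. The equivalences are not claimed to preserve spacetime supports. So the theorems leave intact the usual renormalization freedom \cite{HW}, which lies in the choice of local fields inside the algebra. For nonpolynomial functionals we have not treated noncompact Cauchy surfaces, nor the equicausal class of \cite{HRV}. Lemma \ref{theta} uses the estimate defining $\A_3$, which is specific to the control by multilinear maps.
\end{remark}

\end{document}
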